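\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hev}{\mathcal{H}^{\mathrm{ev}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lab}{\Lambda^{\mathrm{ab}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ord}{ord}
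\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Sato-Tate groups in closed form]{Monodromy groups of Fermat varieties:\\ Sato-Tate groups in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the hypersurface $c_0x_0^m+\dots+c_{n+1}x_{n+1}^m=0$ over $\Q$. For every degree, dimension and choice of coefficients, we give a closed formula for the Sato-Tate group of the primitive cohomology of $X$, and of each summand cut out by a set of characters. The formula involves only the first Bernoulli function and factorials modulo auxiliary primes. It covers the Jacobians of the curves $y^2=x^m+1$, for which Gallese, Goodson and Lombardo gave an algorithm. We also count the components of the Sato-Tate group of every Fermat hypersurface of degree at least $5$, and prove the Gross-Koblitz formula relating the classical and $p$-adic gamma functions for all Hodge characters and all primes $p\nmid m$. For odd $p$ the proof is elementary.
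\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The identity component of the Sato-Tate group of a Fermat variety can be read off from its Hodge decomposition. To find the other components one needs the Galois action on all Hodge classes on the powers of the variety, including the exceptional ones. Gallese, Goodson and Lombardo \cite{GGL2} expressed this action in terms of Galois conjugates of Gamma values for the Jacobian $J_m$ of $y^2=x^m+1$, and deduced an algorithm that computes $\ST(J_m)$ for a given $m$. In this paper we replace the algorithm by a formula, which contains neither Gamma values nor Galois automorphisms and holds for all diagonal hypersurfaces over $\Q$.

\subsubsection*{Diagonal hypersurfaces and their Sato-Tate groups}
Fix integers $m\geq 3$, $n\geq 1$ and non-zero integers $c_0,\dots,c_{n+1}$, and let
\[
X\colon\ c_0x_0^m+\dots+c_{n+1}x_{n+1}^m=0\ \subset\ \mathbb{P}^{n+1}_{\Q}.
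\]
Write $e(x)=\exp(2\pi ix)$, $\zeta_d=e(1/d)$, $A_d=\frac1d\Z/\Z$, $K=\Q(\zeta_m)$ and $U=(\Z/m\Z)^\times$. Under the action of $\mu_m^{n+2}$, the primitive middle cohomology of $X$ splits into lines indexed by
\[
\mathfrak{A}=\{\alpha=(a_0,\dots,a_{n+1})\in (A_m\setminus\{0\})^{n+2} : a_0+\dots+a_{n+1}=0\}.
\]
Each $U$-stable subset $\Sigma\subseteq\mathfrak{A}$ cuts out a summand $V_\Sigma\subseteq \HH^n(X(\C),\Q)$ by a projector defined over $\Q$. Let $\cG$ be the Zariski closure of the image of $\Gal(\Qbar/\Q)$ in $\GL(V_\Sigma\otimes\Q_\ell)\times\GL(\Q_\ell(1))$, viewed as a complex group through an embedding $\Q_\ell\hookrightarrow\C$, and let $\cG^1$ be the kernel of its second projection. Following \cite[\S 8.3]{Serre}, the \emph{Sato-Tate group} $\ST(V_\Sigma)$ is a maximal compact subgroup of $\cG^1$. The \emph{connected monodromy field} $L_\Sigma$ is the field cut out by $\Gal(\Qbar/\Q)\to\cG/\cG^0$. For $n=1$ these are the usual invariants of a factor of the Jacobian of $X$, and every $J_m$ is such a factor (Section~\ref{sec: hyperelliptic}).

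\subsubsection*{Review of earlier work}
Deligne \cite[\S 7]{Deligne} described the action of $\Gal(\Qbar/K)$ on the Hodge classes of Fermat hypersurfaces by means of Gamma values. The action of $\Gal(\Qbar/\Q)$ is given in \cite[Theorem 3.6.5]{GGL2} for odd $m$ and products of characters $(a,a,-2a)$, and the authors indicate that their method can be adapted to even $m$ and to other quotients of the Fermat curve. To obtain the group for a given $m$, one computes equations for the Mumford-Tate group, evaluates the corresponding Gamma products as in \cite{GGL1}, finds their conjugates and solves a system of equations for each component. This is carried out for $m=15$. Gallese and Lombardo \cite{GL} extended the approach to all CM Jacobians, using numerically computed periods.

Explicit generators are known in some families, such as quotients of Fermat curves of prime exponent \cite{FGL} and the curves $y^2=x^p-1$ and $y^2=x^{2p}-1$ \cite{EG}. Fermat hypersurfaces over $K$ are considered in \cite[\S 5]{Lorenzo}, and Kidambi \cite{Kidambi} has recently tabulated Sato-Tate data for diagonal K3 surfaces and Calabi-Yau threefolds. A Tannakian framework for Fermat motives was given by Anderson \cite{And86}.

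\subsubsection*{The Sato-Tate group in closed form}
For $a\in\Q/\Z$ let $\fr{a}$ be its representative in $(0,1]$. Put $B(a)=\fr{a}-\frac12$ for $a\neq0$ and $B(0)=0$. The letters $p,q,q'$ always denote primes. If $q\mid m$ and $a\in\Q/\Z$ has order $q^kd$ with $q\nmid d$, choose $f\geq1$ with $q^f\equiv1\pmod d$ and set
\begin{equation}\label{eq: rq}
r_q(a)=\begin{cases}
\displaystyle\sum_{j=0}^{f-1}\Big(\frac{2j+1}{2f}-\frac12\Big)B(q^ja)&\text{if }k=0,\\[3ex]
\displaystyle-kB(a)-\frac{1}{f\varphi(q^k)}\sum_{j=0}^{f-1}B(q^{k+j}a)&\text{if }k\geq1.
\end{cases}
\end{equation}
Replacing $f$ by a multiple does not change the value. For $q\nmid m$ we put $r_q=0$. Let $N=8m|c_0\cdots c_{n+1}|$, and for $\alpha\in\mathfrak{A}$ and $q\mid N$ set
\[
B(\alpha)=\sum_jB(a_j),\qquad R_q(\alpha)=\sum_j\big(r_q(a_j)-\ord_q(c_j)\fr{a_j}\big).
\]

\begin{definition}\label{def: matrices}
We define unitary operators on a space with orthonormal basis $(v_\alpha)_{\alpha\in\Sigma}$.
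\begin{enumerate}
\item $T$ is the torus of all matrices $\diag\big(e(\sum_{u\in U}x_uB(u\alpha))\big)_\alpha$ with $x_u\in\mathbb{R}$.
\item $\cD$ is the group generated by $T$ and the matrices
\[
D_{q,u}=\diag\big(e(R_q(u\alpha)-R_q(\alpha))\big)_\alpha\qquad(q\mid N,\ u\in U).
\]
\item For $p\nmid N$, choose any Dirichlet character $\chi$ modulo $p$ with $\chi(-1)=-1$ and any real numbers $t_q$ with $e(t_q)=\chi(q)$. With $k_j=\lfloor p\fr{a_j}\rfloor$, put
\[
F_p\,v_\alpha=i^{\,n+2}\prod_{j=0}^{n+1}\chi\big(k_j!\,c_j^{-k_j}\big)\prod_{q\mid N}e\big(t_q(R_q(p\alpha)-R_q(\alpha))\big)\cdot v_{p\alpha}.
\]
\end{enumerate}
\end{definition}

\begin{restatable*}{theorem}{MainTheorem}\label{thm: main}
Let $\Sigma\subseteq\mathfrak{A}$ be $U$-stable, and let $\mathcal{P}$ be any set of primes not dividing $N$ that represents every class of $(\Z/N\Z)^\times$. In a suitable eigenbasis $(v_\alpha)$ of $V_\Sigma\otimes\C$,
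\[
\ST(V_\Sigma)=\bigcup_{p\in\mathcal{P}}F_p\,\cD .
\]
The identity component is $T$, and $\cD/T\cong\Gal(L_\Sigma/L_\Sigma\cap\Qab)$.
\end{restatable*}

\subsubsection*{The Galois action on Tate classes}
The first step is to show that a single matrix with roots of unity as non-zero entries gives the action of an automorphism on all Tate classes at once. All powers below are principal values, so that $(-1)^x=e(x/2)$. Set
\[
S(\alpha)=\prod_j\sgn(c_j)^{-\fr{a_j}}\big(2i\sin\pi\fr{a_j}\big)^{-1/2},\qquad R(\alpha)=\prod_{q\mid N}q^{R_q(\alpha)}.
\]

\begin{restatable*}{theorem}{ActionTheorem}\label{thm: action}
There is an eigenbasis $(v_\alpha)$ of $V_\Sigma\otimes\C$ with the following property. For $\tau\in\Gal(\Qbar/\Q)$ with $\tau(\zeta_m)=\zeta_m^u$, let
\[
M_\tau v_\alpha=\theta_\tau(\alpha)\,v_{u\alpha},\qquad \theta_\tau(\alpha)=\frac{\tau(S(\alpha))}{S(u\alpha)}\cdot\frac{\tau(R(\alpha))}{R(\alpha)}.
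\]
Then each $\theta_\tau(\alpha)$ is a root of unity, and $\tau^{-1}$ acts as $M_\tau$ on the Tate classes of every space $V_\Sigma^{\otimes d}\otimes(V_\Sigma^\vee)^{\otimes d'}(k)$, with $M_\tau$ acting trivially on the twist. Moreover, $\ST(V_\Sigma)=\bigcup_\tau M_\tau T$, and $\tau\mapsto M_\tau^{-1}T$ identifies $\Gal(L_\Sigma/\Q)$ with its group of components.
\end{restatable*}

This extends \cite[Theorem 3.6.5]{GGL2} to all degrees, characters and twists, and removes the Gamma values from it.

\subsubsection*{The group of components}
For the whole primitive cohomology we can count the components exactly.

\begin{restatable*}{theorem}{ComponentTheorem}\label{thm: components}
Let $m\geq5$, $n\geq1$ and $\Sigma=\mathfrak{A}$, and let $\nu$ be the number of primes that ramify in $\Q(\zeta_m)$. The Sato-Tate group of the Fermat hypersurface $x_0^m+\dots+x_{n+1}^m=0$ over $\Q$ has exactly
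\[
\varphi(2m)\cdot2^{\nu(\nu-1)/2}\cdot\prod_{q\mid m}\frac{m/q}{\gcd(2,m/q)}
\]
connected components. Its connected monodromy field $L_m$ does not depend on $n$, and $L_m\cap\Qab=\Q(\zeta_{2m})$. For arbitrary coefficients, $L_\Sigma=L_m\big((c_j/c_0)^{1/m}:1\leq j\leq n+1\big)$.
\end{restatable*}

The factor $2^{\nu(\nu-1)/2}$ reflects theorems of Das \cite{Das} and Anderson \cite{And02} on square roots of sine monomials. We borrow a construction from their work, but we do not use those theorems.

\subsubsection*{The Gross-Koblitz formula}
The passage from Theorem~\ref{thm: action} to Theorem~\ref{thm: main} rests on a reciprocity law. For a formal sum $\ba=\sum n_a[a]$ of non-zero elements of $A_m$, put $\deg\ba=\sum n_a$ and $\sigma_u\ba=\sum n_a[ua]$. Let $\cH=\cH_m$ be the lattice of all $\ba$ satisfying the Hodge condition $\sum n_aB(ua)=0$ for every $u\in U$, and let $\Hev$ be its sublattice of elements of even degree. If $\deg\ba=2w$, set
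\[
\tG(\ba)=(2\pi i)^{-w}\prod_a\Gamma(\fr a)^{n_a}.
\]

\begin{restatable*}{theorem}{GKTheorem}\label{thm: GK}
Let $\ba=\sum n_a[a]\in\cH$ have degree $2w$, and let $p\nmid m$. Fix an embedding $\iota\colon\Qbar\hookrightarrow\Qbar_p$ and an arithmetic Frobenius element $\phi\in\Gal(\Qbar/\Q)$ at the corresponding place. Then, with $\Gamma_p$ denoting Morita's gamma function,
\[
\iota\left(\frac{\tG(\sigma_p\ba)}{\phi(\tG(\ba))}\right)=(-1)^w\prod_a\Gamma_p(\fr{pa})^{n_a}.
\]
\end{restatable*}

For $p\equiv1\pmod m$ this goes back to Gross-Koblitz \cite{GK} and Deligne \cite[\S 7]{Deligne}. For odd $m$ and products of characters $(a,a,-2a)$ it is \cite[Theorem 5.3.13]{GGL2}, where the general statement is suggested in a remark. See also \cite{Kashio} for a related law with values in period rings.

The reflection and multiplication formulas give Theorem~\ref{thm: GK} only up to sign, an ambiguity first observed for Gauss sums by Yamamoto \cite{Yamamoto}. In \cite{Deligne,GGL2} the sign is obtained from absolute Hodge cycles. For odd $p$ we determine it by a short argument in the spirit of Gauss's lemma, which uses no cohomology. For $p=2$ we reduce to the result of \cite{GGL2}; this case is not needed for the other theorems. We do not treat primes dividing $m$.

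\section{Algebraic Gamma monomials}
In this section we evaluate $\tG$ on $\Hev$ and prove Theorem~\ref{thm: GK}.

\subsection{Preliminaries}
For a set $Z$, let $\Z[Z]$ be the free abelian group on $Z$. A function from $Z$ to an abelian group, written additively or multiplicatively, is always extended to a homomorphism on $\Z[Z]$. We also write $\sigma_u$ for the automorphism $\zeta_m\mapsto\zeta_m^u$ of $K$. On $\Z[\Q/\Z]$ consider the commuting operators
\[
Y_d[a]=\sum_{db=a}[b],\qquad\partial_q=Y_q-1.
\]
The symbol $[0]$ never occurs in the image of $\partial_q$, and the functions $B$ and $\fr{\,\cdot\,}-\frac12$ vanish on that image. We use the theorem of Koblitz and Ogus \cite{KO}: the space $\cH\otimes\Q$ is spanned by the elements
\begin{equation}\label{eq: standard}
[a]+[-a]\quad(a\in A_m\setminus\{0\}),\qquad\partial_q[a]\quad(q\mid m,\ a\in A_{m/q}).
\end{equation}

For $J=\{0\}$ the next lemma is due to Kubert \cite{Kubert} and Anderson \cite{And99}. Anderson's counting argument also gives the variant that we need.

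\begin{lemma}\label{lemma: basis}
Let $J=\{0\}$, or let $J=A_p\setminus\{0\}$ with $p\nmid2m$. Put $Z_d=\Z[A_d+J]$.
\begin{enumerate}
\item The group $\overline{Z}=Z_m/\sum_{q\mid m}\partial_qZ_{m/q}$ is free abelian. If $J\neq\{0\}$, it has a basis that $\sigma_{-1}$ permutes without fixed points.
\item If $\sum_{q\mid m}\partial_q\mathbf{x}_q=0$ with $\mathbf{x}_q\in\Z[A_m]$, there is an alternating matrix $(\mathbf{x}_{qq'})$ over $\Z[\Q/\Z]$ such that $\mathbf{x}_q=\sum_{q'\mid m}\partial_{q'}\mathbf{x}_{qq'}$ for all $q\mid m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ range over the divisors of powers of $m$. Call $a\in\Z[1/m]/\Z$ \emph{reduced} if, for each $q\mid m$, its $q$-primary component has a representative in $[0,1-1/q)$. Each coset of $A_q$ in $A_{q^k}$ contains exactly one element that is not reduced. Taking tensor products over the primary components, we see that $A_d$ has $\varphi(d)$ reduced elements, and that they generate $\Z[A_d]$ modulo the sums over cosets of the groups $A_q$ with $q\mid d$.

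Let $\mathcal{B}$ be the set of reduced elements if $J=\{0\}$. Otherwise, let $\mathcal{B}$ be the set of all $\pm(a+j/p)$ with $a$ reduced and $0<j<p/2$. The group $Y_qZ_{d/q}$ is spanned by the sums over the cosets of $A_q$ in $A_d+J$. By induction on $d$, the elements
\[
Y_{d'}[x],\qquad d'\mid d,\quad x\in\mathcal{B}\cap(A_{d/d'}+J),
\]
generate $Z_d$. There are $|J|\sum_{d'\mid d}\varphi(d/d')=|J|d$ of them, so they form a basis. The subgroup $\sum\partial_qZ_{m/q}$ is generated by the differences $Y_{qd'}[x]-Y_{d'}[x]$ of basis elements. Hence $\overline{Z}$ is free on $\mathcal{B}\cap(A_m+J)$, which proves (1). Also, $\bigcup_dZ_d$ is free with basis $\mathcal{B}$ over the polynomial ring $\Z[Y_q:q\mid m]$. Part (2) is the exactness of the Koszul complex of the regular sequence $(Y_q-1)_q$.
\end{proof}

\begin{lemma}\label{lemma: Hodge}
An element $\ba\in\Z[A_m\setminus\{0\}]$ lies in $\cH$ if and only if
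\begin{equation}\label{eq: bq}
(1-\sigma_{-1})\ba=\sum_{q\mid m}\partial_q\bb_q\qquad\text{for some }\bb_q\in\Z[A_{m/q}].
\end{equation}
Let $\mathcal{S}\subseteq\Hev$ be generated by the elements $[a]+[-a]$ and $\partial_q([a]-[0])$, with $a$ and $q$ as in \eqref{eq: standard}. Then $2\cH\subseteq\mathcal{S}$.
\end{lemma}
\begin{proof}
Equation \eqref{eq: bq} implies $2B(\sigma_u\ba)=0$, because $B$ is odd. Conversely, if $\ba\in\cH$, then by Koblitz-Ogus $(1-\sigma_{-1})\ba$ is torsion in $\overline{Z}$ for $J=\{0\}$, hence zero. Finally, \eqref{eq: bq} gives $2\ba\equiv\sum_q\deg(\bb_q)\partial_q[0]$ modulo $\mathcal{S}$. The right-hand side is $\sigma_{-1}$-invariant, has even degree and does not involve $[0]$, so it is an integer combination of the $[a]+[-a]$.
\end{proof}

In general $\mathcal{S}\neq\Hev$. The following proposition is what allows us to fix signs on all of $\Hev$.

\begin{proposition}\label{prop: key}
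Let $p\nmid2m$ and $J=A_p\setminus\{0\}$. Let $f$ be a function from $A_m+J$ to a multiplicative abelian group such that
\[
f(x)f(-x)=1\quad(x\in A_m+J),\qquad\prod_{qy=x}f(y)=f(x)\quad(q\mid m,\ x\in A_{m/q}+J).
\]
Then $\prod_a\prod_{t\in J}f(a+t)^{n_a}=1$ for every $\ba=\sum n_a[a]\in\cH$.
\end{proposition}
\begin{proof}
The map $[a]\mapsto\sum_{t\in J}[a+t]$ commutes with $\sigma_{-1}$ and with $\partial_q$ for $q\mid m$. By \eqref{eq: bq}, the image of $\ba$ in $\overline{Z}$ is fixed by $\sigma_{-1}$. By Lemma~\ref{lemma: basis}(1), it lies in $(1+\sigma_{-1})\overline{Z}$. The function $f$ factors through $\overline{Z}$ and is trivial on this subgroup.
\end{proof}

\subsection{A closed formula}
We now construct an algebraic-valued function that satisfies the functional equations of $\Gamma/\sqrt{2\pi}$.

\begin{lemma}\label{lemma: rq}
Let $q\mid m$. The function $r_q$ is odd, and for all $a\in\Q/\Z$ and all primes $q'\neq q$,
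\[
r_q(\partial_q[a])=-B(a),\qquad r_q(\partial_{q'}[a])=0.
\]
\end{lemma}
\begin{proof}
Oddness is clear. Let $k$ be as in \eqref{eq: rq}, and use one value of $f$ for all elements that occur. The solutions $b$ of $q'b=a$ have the same $k$ as $a$, and $\sum_bB(q^jb)=B(q^ja)$ for every $j\geq0$. This gives the second identity.

For the first, put $\beta(a)=\frac1f\sum_{j=0}^{f-1}B(q^{k+j}a)$, so that $\beta(qa)=\beta(a)$. If $k\geq1$, every solution of $qb=a$ has $k+1$ in place of $k$, and
\[
\sum_{qb=a}r_q(b)=-(k+1)B(a)-\frac{q\beta(a)}{\varphi(q^{k+1})}=r_q(a)-B(a).
\]
If $k=0$, one solution $b_0$ has order prime to $q$ and the other $q-1$ have $k=1$. Thus
\[
\sum_{qb=a}r_q(b)=r_q(b_0)-\big(B(a)-B(b_0)\big)-\beta(b_0).
\]
Shifting the index in \eqref{eq: rq} gives $r_q(qb_0)=r_q(b_0)+B(b_0)-\beta(b_0)$, so the sum is again $r_q(a)-B(a)$.
\end{proof}

For non-zero $a\in\Q/\Z$, define the positive algebraic number
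\[
g(a)=(2\sin\pi\fr a)^{-1/2}\prod_{q\mid m}q^{r_q(a)}.
\]
The function $a\mapsto2\sin\pi\fr a=|1-e(a)|$ takes the value $1$ on $\partial_q[a]$ for $a\neq0$, and the value $q$ on $\partial_q[0]$. Lemma~\ref{lemma: rq} therefore gives
\begin{equation}\label{eq: g}
\begin{gathered}
g(a)g(-a)=(2\sin\pi\fr a)^{-1}\quad(a\neq0),\\
g(\partial_q[a])=q^{\frac12-\fr a}\quad(q\mid m),\qquad g(\partial_p[a])=1\quad(p\nmid m,\ a\neq0).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop: gamma}
For $\ba\in\cH$ of degree $2w$ we have $\tG(\ba)=i^{-w}g(\ba)$.
\end{proposition}
\begin{proof}
By \eqref{eq: g} and the reflection and multiplication formulas, the homomorphism defined by $a\mapsto\Gamma(\fr a)/(\sqrt{2\pi}\,g(a))$ is trivial on the elements \eqref{eq: standard}. It takes values in the torsion-free group $\mathbb{R}_{>0}$, so it is trivial on $\cH$.
\end{proof}

This makes the algebraicity theorem of \cite{KO} explicit. In particular,
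\begin{equation}\label{eq: standard values}
\tG([a]+[-a])=\frac{1}{2i\sin\pi\fr a}=\frac{(-1)^{-\fr a}}{1-e(-a)},\qquad\tG\big(\partial_q([a]-[0])\big)=q^{1-\fr a}.
\end{equation}

\subsection{The Gross-Koblitz formula for all characters}
Fix $p\nmid m$ and $\iota\colon\Qbar\hookrightarrow\Qbar_p$. Units and congruences refer to the place defined by $\iota$.

\begin{proposition}\label{prop: congruence}
If $p$ is odd and $\ba=\sum n_a[a]\in\cH$ has degree $2w$, then
\[
\frac{\tG(\ba)^p}{\tG(\sigma_p\ba)}\equiv(-1)^w\prod_a\big(\lfloor p\fr a\rfloor!\big)^{n_a}.
\]
\end{proposition}
\begin{proof}
Put $g(0)=(2\sin(\pi/p))^{-1/2}$. For $x=a+j/p$ with $a\in A_m$ and $0<j<p$, set
\[
E(x)=\fr x-\fr a\in\tfrac1p\Z,\qquad f(x)=\frac{g(x)}{g(a)}\cdot(-j)^{-E(x)}\in\overline{\mathbb{F}}_p^\times.
\]
This makes sense because $\overline{\mathbb{F}}_p^\times$ is uniquely $p$-divisible and $g(x)/g(a)$ is a unit. Indeed, for $a\neq0$ neither $a$ nor $x$ has $p$-power order, and for $a=0$ the ratio $\sin(\pi j/p)/\sin(\pi/p)$ is a unit. We check the hypotheses of Proposition~\ref{prop: key}. Write $E=E(x)$.

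Let $q\mid m$ and $a\in A_{m/q}$. The solutions of $qy=x$ are $y=b+j'/p$, where $qb=a$ and $qj'\equiv j\pmod p$. We have $\sum_yE(y)=E$, and \eqref{eq: g} gives
\[
\prod_{qy=x}f(y)=q^{-E}\,\frac{g(x)}{g(a)}\,(-j')^{-E}=f(x).
\]
If $a\neq0$, then $E(-x)=-E$. Since $e(\pm E/2)$ reduces to $(-1)^{pE}$, we get
\[
f(x)f(-x)=\frac{\sin\pi\fr a}{\sin\pi(\fr a+E)}\,(-1)^{pE}=1.
\]
If $a=0$, then $E=j/p-1$ and $E(-x)=-1-E$. Since $\zeta_{2p}\equiv-1$, we have $\sin(\pi j/p)/\sin(\pi/p)\equiv(-1)^{j-1}j$, and so
\[
f(x)f(-x)=\frac{\sin(\pi/p)}{\sin(\pi j/p)}\,(-1)^{j-1}j=1.
\]

Now let $a\neq0$. Then $E(a+j/p)$ equals $j/p-1$ if $p-j\leq\lfloor p\fr a\rfloor$, and equals $j/p$ otherwise. By the last identity in \eqref{eq: g},
\[
\prod_{j=1}^{p-1}f(a+j/p)=\frac{g(pa)}{g(a)^p}\cdot\lfloor p\fr a\rfloor!\cdot C,\qquad C=\prod_{j=1}^{p-1}(-j)^{-j}.
\]
Replacing $j$ by $p-j$ in one copy of $C$ and using Wilson's theorem, we find $C^2=\prod_j(-1)^jj^{-p}=(-1)^{(p+1)/2}$. Proposition~\ref{prop: key} now yields
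\[
\frac{g(\ba)^p}{g(\sigma_p\ba)}\equiv(-1)^{w(p+1)/2}\prod_a\big(\lfloor p\fr a\rfloor!\big)^{n_a}.
\]
By Proposition~\ref{prop: gamma}, passing from $g$ to $\tG$ multiplies the left-hand side by $(-1)^{w(p-1)/2}$.
\end{proof}

We recall the functional equations of $\Gamma_p$ in a form valid for every $p$. For $t\in\Z_p^\times$ and $x=py-k$, with $y\in\Z_p$ and $0\leq k<p$, put $\psi_t(x)=t^k(t^{1-p})^y$. Both $\Gamma_p$ and $\psi_t$ are continuous and equal $1$ at $0$. Under $x\mapsto x+1$ they are multiplied by $-x$ and $t^{-1}$ respectively if $p\nmid x$, and by $-1$ and $1$ if $p\mid x$. By induction and continuity, for $q\neq p$,
\begin{equation}\label{eq: padic}
\Gamma_p(x)\Gamma_p(1-x)=-\psi_{-1}(x),\qquad\prod_{j=0}^{q-1}\frac{\Gamma_p((x+j)/q)}{\Gamma_p(j/q)}=\psi_q(x)\Gamma_p(x).
\end{equation}
If $t$ is an integer prime to $p$, $a\in A_m\setminus\{0\}$ and $\phi$ is an arithmetic Frobenius element, then
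\begin{equation}\label{eq: Kummer}
\iota\big(\phi(t^{\fr a})/t^{\fr{pa}}\big)=\psi_t(\fr{pa}).
\end{equation}
Indeed, $\fr{pa}=p\fr a-\lfloor p\fr a\rfloor$, and both $\iota(\phi(t^{\fr a})/t^{p\fr a})$ and the $p$-adic power $(t^{1-p})^{\fr a}$ are the unique $m$-th root of $t^{(1-p)m\fr a}$ that is congruent to $1$.

\GKTheorem
\begin{proof}
Let $\epsilon(\ba)$ be the quotient of the two sides, so that $\epsilon$ is a homomorphism on $\Hev$. By \eqref{eq: standard values}, \eqref{eq: padic} and \eqref{eq: Kummer}, for $a\neq0$ both sides equal $\psi_{-1}(\fr{pa})$ on $[a]+[-a]$, and both equal $\psi_q(\fr{pa})$ on $\partial_q([a]-[0])$. Thus $\epsilon$ is trivial on $\mathcal{S}$, and $\epsilon(\ba)=\pm1$ by Lemma~\ref{lemma: Hodge}.

If $p$ is odd, then $\Gamma_p(\fr{pa})\equiv\Gamma_p(-k)=1/k!$ with $k=\lfloor p\fr a\rfloor$, and $\phi(\tG(\ba))\equiv\tG(\ba)^p$. Proposition~\ref{prop: congruence} gives $\epsilon(\ba)\equiv1$, so $\epsilon(\ba)=1$.

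Let $p=2$, so that $m$ is odd. After adding elements $[a]+[-a]$, we may assume that all $n_a\geq0$. Put $\bb=2\ba-\sigma_2\ba=\sum n'_a[a]$. Applied to the product of the characters $(a,a,-2a)$ with multiplicities $n_a$, \cite[Theorem 5.3.13]{GGL2} states that
\[
\iota\left(\frac{\tG(\sigma_{-1}\bb)}{\phi^{-1}(\tG(\sigma_{-2}\bb))}\right)=(-1)^w\prod_a\Gamma_2(\fr{2a})^{n'_a}.
\]
The right-hand side lies in $\Q_2$, so the fraction is fixed by $\phi$. Since $\sum n'_a\fr a=w$, we have $\tG(\bb+\sigma_{-1}\bb)=(-1)^w\prod(1-e(-a))^{-n'_a}$, which $\phi$ sends to $\tG(\sigma_2\bb+\sigma_{-2}\bb)$. Hence the fraction equals $\tG(\sigma_2\bb)/\phi(\tG(\bb))$, that is, $\epsilon(\bb)=1$. It follows that $\epsilon(\sigma_2\ba)=\epsilon(\ba)^2=1$. As $\sigma_2$ is an automorphism of $\Hev$, this proves the theorem.
\end{proof}

\section{The Sato-Tate group of a diagonal hypersurface}
Throughout this section $\Sigma\subseteq\mathfrak{A}$ is $U$-stable and $V=V_\Sigma$.

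\subsection{Preliminaries}
We use the following known facts. Here $W$ denotes any space $V^{\otimes d}\otimes(V^\vee)^{\otimes d'}(k)$, and $W_{\mathrm{dR}}$ is its de Rham realization over $\Q$.
\begin{enumerate}
\item[(a)] The line of $V\otimes K$ indexed by $\alpha$ has Hodge type $(\frac n2-B(\alpha),\frac n2+B(\alpha))$ \cite[\S 7]{Deligne}.
\item[(b)] The Hodge classes in $W$ are absolute Hodge \cite[Corollary 6.27]{DM}. Hence they lie in $W_{\mathrm{dR}}\otimes\Qbar$, and the $\Q$-space that they form is stable under $\Gal(\Qbar/\Q)$. The action on this space induced by $W\otimes\Q_\ell$ agrees with the one induced by the second factor of $W_{\mathrm{dR}}\otimes\Qbar$ \cite[Proposition 2.9]{Deligne}.
\item[(c)] The group $\cG^0$ is the complexified Mumford-Tate group of $V\oplus\Q(1)$, so the Tate classes are spanned by the Hodge classes. Indeed, over $\Qbar$ the cohomology of $X$ is built from that of the Fermat curve \cite{SK}, whose Jacobian has complex multiplication and so satisfies the Mumford-Tate conjecture \cite{Pohlmann}.
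\end{enumerate}

The next lemma is Deligne's period computation \cite[Lemma 7.12]{Deligne}, with the coefficients $c_j$ included.

\begin{lemma}\label{lemma: periods}
There are eigenbases $(\omega_\alpha)$ of $V_{\mathrm{dR}}$ over $\Q$ and $(b_\alpha)$ of $V\otimes K$ over $K$ such that $(1\otimes\sigma_u)b_\alpha=b_{u\alpha}$ and
\[
\omega_\alpha=\frac1{2\pi i}\prod_{j=0}^{n+1}c_j^{-\fr{a_j}}\Gamma(\fr{a_j})\cdot b_\alpha.
\]
\end{lemma}
\begin{proof}
The copy of $\mu_m$ that scales $x_0$ acts trivially on the section $x_0=0$. As $a_0\neq0$, the Gysin sequence identifies the $\alpha$-eigenspaces of $X$ and of its affine part $x_0\neq0$. On the latter put $y_j=c_j^{1/m}x_j/(c_0^{1/m}x_0)$ for $1\leq j\leq n+1$, so that $\sum y_j^m=-1$. The regular form
\[
\eta_\alpha=\prod_{j\geq1}y_j^{m\fr{a_j}-1}\cdot\frac{dy_1\wedge\dots\wedge dy_n}{y_{n+1}^{m-1}}
\]
has character $\alpha$, and $\prod_{j\geq0}c_j^{-\fr{a_j}}\eta_\alpha$ is defined over $\Q$. Let $\Delta$ be the simplex $y_j=\zeta_{2m}z_j^{1/m}$, with $z_j\geq0$ and $\sum z_j=1$, and let $g_j$ multiply $y_j$ by $\zeta_m$. Since $g_j$ fixes the face $z_j=0$, the chain $\gamma=\prod_{j\geq1}(1-g_j)\Delta$ is a cycle. Put $s=\sum_{j\geq1}\fr{a_j}$. Dirichlet's integral gives $\int_\Delta\eta_\alpha=\pm m^{-n}e(s/2)\prod_{j\geq1}\Gamma(\fr{a_j})/\Gamma(s)$. By the reflection formula, and because $s+\fr{a_0}\in\Z$,
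\[
\int_\gamma\eta_\alpha\in\Q^\times\cdot\frac{\kappa(\alpha)}{2\pi i}\prod_{j\geq0}\Gamma(\fr{a_j}),\qquad\kappa(\alpha)=(1-e(-a_0))\prod_{j\geq1}(1-e(a_j))\neq0.
\]
Define $b_\alpha$ by $\int_\gamma b_\alpha=\kappa(\alpha)$, and let $\omega_\alpha$ be the appropriate rational multiple of $\prod c_j^{-\fr{a_j}}\eta_\alpha$. The equivariance of $b_\alpha$ follows from $\sigma_u\kappa(\alpha)=\kappa(u\alpha)$.
\end{proof}

Let $\lambda\mapsto\bar\lambda$ be the map $\Z[\Sigma]\to\Z[A_m\setminus\{0\}]$ that sends $\alpha$ to $\sum_j[a_j]$. Set
\[
\Lambda=\{\lambda\in\Z[\Sigma]:\bar\lambda\in\cH\},\qquad Q(\alpha)=S(\alpha)R(\alpha)\in\Qbar^\times.
\]
We view $\Z[\Sigma]$ as the character group of the diagonal torus. Then $\Lambda$ is saturated and is the annihilator of $T$. For $\lambda=\sum\lambda_\alpha\alpha\in\Lambda$, the integer $n\deg\lambda$ is even by (a), so $\bar\lambda$ has even degree $2w=(n+2)\deg\lambda$. Proposition~\ref{prop: gamma} gives
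\begin{equation}\label{eq: Q}
Q(\lambda)=\tG(\bar\lambda)\prod_{\alpha}\prod_jc_j^{-\lambda_\alpha\fr{a_j}}\qquad(\lambda\in\Lambda).
\end{equation}

\subsection{The Galois action on Tate classes}
As in \cite{Deligne,GGL2,GL}, we compute the action on de Rham components. The difference is that $Q(\alpha)$ is algebraic for each single character $\alpha$, so the resulting formula comes from a matrix acting on $V\otimes\C$.

\ActionTheorem
\begin{proof}
Put $v_\alpha=S(\alpha)b_\alpha$. We have $\tau(S(\alpha)^{4m})=S(u\alpha)^{4m}$, and some power of $R(\alpha)$ is rational. Thus $\theta_\tau(\alpha)$ is a root of unity.

The space $W\otimes K$ has a basis $(b_I)$, indexed by tuples $I$ of characters, consisting of tensor products of the $b_\alpha$, the $b_\alpha^\vee$ and $(2\pi i)^k$. Let $\lambda_I\in\Z[\Sigma]$ be the sum of the characters in $I$, with negative signs for dual factors. By (a), the Hodge classes are the sums $t=\sum t_Ib_I$ with $t_{uI}=\sigma_u(t_I)$ for all $u$, where $I$ ranges over the tuples with $\lambda_I\in\Lambda$ and $2k=n\deg\lambda_I$. They span the same $K$-space as these $b_I$. For such $I$, Lemma~\ref{lemma: periods} and \eqref{eq: Q} show that $Q(\lambda_I)b_I$ lies in $W_{\mathrm{dR}}$. By (b),
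\[
\tau(t)=\sum_I\tau\Big(\frac{t_I}{Q(\lambda_I)}\Big)Q(\lambda_I)b_I=\sum_It_{uI}\frac{Q(\lambda_I)}{\tau(Q(\lambda_I))}\,b_I.
\]
The linear extension of $\tau^{-1}$ therefore sends $b_I$ to $\tau(Q(\lambda_I))Q(\lambda_I)^{-1}b_{uI}$. This is the action induced by the map $b_\alpha\mapsto\tau(Q(\alpha))Q(\alpha)^{-1}b_{u\alpha}$, which is $M_\tau$.

The torus $\cG^0$ is the pointwise stabilizer of all Tate classes \cite[Proposition 3.1(c)]{Deligne}. Hence $(M_\tau,1)$ lies in the component of $\cG$ that contains the image of $\tau^{-1}$, and every component is of this form. By (a) and (c), $\cG^0\cap\cG^1$ is the group of diagonal matrices annihilated by $\Lambda$, which is the complexification of $T$. The unitary matrices in $\cG^1$ thus form the group $\bigcup_\tau M_\tau T$. This compact group contains $T$ and meets every component, so it is maximal compact, and its group of components is $\cG/\cG^0$.
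\end{proof}

\subsection{Abelian periods}
We next determine the subgroup
\[
\Lab=\{\lambda\in\Lambda:Q(\lambda)\in\Qab\}.
\]
For $\lambda\in\Lambda$ and $p\nmid N$, Theorem~\ref{thm: GK} together with \eqref{eq: Kummer} and \eqref{eq: Q} gives
\begin{equation}\label{eq: twisted GK}
\iota\left(\frac{Q(\sigma_p\lambda)}{\phi(Q(\lambda))}\right)=(-1)^w\prod_\alpha\prod_j\big(\Gamma_p(\fr{pa_j})\,\psi_{c_j}(\fr{pa_j})\big)^{\lambda_\alpha}.
\end{equation}
The right-hand side does not depend on $\iota$, and this is all that the next proof uses about it.

\begin{proposition}\label{prop: abelian}
An element $\lambda\in\Lambda$ lies in $\Lab$ if and only if $R_q(\sigma_u\lambda)-R_q(\lambda)\in\Z$ for all $q\mid N$ and $u\in U$. In this case $Q(\lambda)\in\Q(\zeta_N)$, and $\theta_\tau(\lambda)=\pm1$ for every $\tau$.
\end{proposition}
\begin{proof}
The integrality condition says that $R(\sigma_u\lambda)/R(\lambda)\in\Q$ for all $u$. Since $\sum_\alpha\lambda_\alpha\sum_j\fr{a_j}=w$, we have
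\[
S(\lambda)^2=(-1)^w\prod_\alpha\Big(\prod_{j:\,c_j<0}e(-a_j)\prod_j(1-e(-a_j))^{-1}\Big)^{\lambda_\alpha}\in K.
\]
Consequently $\tau(S(\lambda))=\pm S(\sigma_u\lambda)$ whenever $\tau|_K=\sigma_u$. Fix $p\nmid N$, $\iota$ and $\phi$. For $\rho\in\Gal(\Qbar/\Q)$, the element $\rho^{-1}\phi\rho$ is a Frobenius element for $\iota\rho$. If we put $x_\rho=Q(\sigma_p\lambda)/\rho^{-1}\phi\rho(Q(\lambda))$, then \eqref{eq: twisted GK} gives $\rho(x_\rho)=x_1$.

Suppose that $Q(\lambda)\in\Qab$. Then $x_\rho=x_1$ for all $\rho$, so $x_1$ is rational. Hence $|x_1|=R(\sigma_p\lambda)/R(\lambda)$ is rational, and every $u\in U$ is represented by some $p$.

Conversely, suppose that the integrality condition holds. Since $R(\lambda)R(\sigma_{-1}\lambda)=\prod_j|c_j|^{-\deg\lambda}$, the case $u=-1$ shows that $R(\lambda)^2\in\Q$. It follows that $\theta_\tau(\lambda)=\pm1$ for all $\tau$, and that $x_\rho=\pm R(\sigma_p\lambda)/R(\lambda)$ is rational. Thus $x_\rho=x_1$, so $\phi$ and $\rho^{-1}\phi\rho$ agree on $Q(\lambda)$. By Chebotarev's theorem the same holds with any automorphism in place of $\phi$. All commutators therefore fix $Q(\lambda)$, and $Q(\lambda)\in\Qab$.

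Finally, $Q(\lambda)^2\in K$ is a unit outside the even integer $N$, so $Q(\lambda)\in\Q(\mu_{N^\infty})$. In $\prod_{q\mid N}\Z_q^\times$, every element congruent to $1$ modulo $N$ is the square of one congruent to $1$ modulo $m$, and so fixes $Q(\lambda)$.
\end{proof}

\subsection{Description of the group}
We can now remove the automorphism $\tau$ from Theorem~\ref{thm: action}.

\MainTheorem
\begin{proof}
Take the basis of Theorem~\ref{thm: action}. For $\tau|_K=\sigma_u$ we have
\begin{equation}\label{eq: theta}
\theta_\tau(\lambda)=\frac{\tau(Q(\lambda))}{Q(\sigma_u\lambda)}\cdot\frac{R(\sigma_u\lambda)}{R(\lambda)}.
\end{equation}
The union of the cosets $M_\tau T$ with $\tau\in\Gal(\Qbar/\Qab)$ is a closed group of diagonal unitary matrices, and by \eqref{eq: theta} its annihilator is $\Lab$. The group $\cD$ is closed, because each $D_{q,u}$ has finite order, and by Proposition~\ref{prop: abelian} it has the same annihilator. So the two groups coincide. This proves that $\cD\subseteq\ST(V)$ and identifies $\cD/T$.

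Let $p\nmid N$, and let $\tau$ agree on $\Q(\zeta_N)$ with a Frobenius element $\phi$ at $p$. By Theorem~\ref{thm: action}, it remains to show that $M_\tau^{-1}F_p\in\cD$. Write $F_pv_\alpha=F_p(\alpha)v_{p\alpha}$. The matrix $M_\tau^{-1}F_p$ is diagonal and unitary, so we must check that $\theta_\tau(\lambda)=F_p(\lambda)$ for all $\lambda\in\Lab$. For such $\lambda$, Proposition~\ref{prop: abelian} gives $\theta_\tau(\lambda)=\theta_\phi(\lambda)=\pm1$. Reducing \eqref{eq: twisted GK} modulo $p$ and substituting in \eqref{eq: theta}, we get
\[
\theta_\phi(\lambda)\equiv(-1)^w\prod_\alpha\prod_j\big(k_j!\,c_j^{-k_j}\big)^{\lambda_\alpha}\prod_{q\mid N}q^{R_q(\sigma_p\lambda)-R_q(\lambda)}\pmod p.
\]
All exponents are integers, so we may apply $\chi$ to both sides. Since $\chi$ is odd, it fixes $\pm1$. As $(-1)^w=i^{(n+2)\deg\lambda}$, the result is $\theta_\phi(\lambda)=F_p(\lambda)$.
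\end{proof}

\begin{remark}
The proof shows that $\ST(V_\Sigma)/\cD$ is a quotient of $(\Z/N\Z)^\times$. Hence $\ST(V_\Sigma)$ is generated by $\cD$ and the matrices $F_p$ for any set of primes that generates $(\Z/N\Z)^\times$. For $n=1$, the normalized Frobenius classes are equidistributed in this group by \cite[Proposition 16]{Johansson}.
\end{remark}

\section{The group of components}
In this section $m\geq5$ and $\Sigma=\mathfrak{A}$. For every $d\geq3$ we define $L_d=\Q(\zeta_d)\big(\tG(\ba):\ba\in\Hev_d\big)$. The first lemma shows that this agrees with the notation of Theorem~\ref{thm: components}.

\subsection{The connected monodromy field}

\begin{lemma}\label{lemma: field}
Modulo $[2/m]+[-2/m]$, every element of $\Hev$ is of the form $\bar\lambda$ with $\lambda\in\Lambda$. Moreover, $L_\Sigma=L_m\big((c_j/c_0)^{1/m}:1\leq j\leq n+1\big)$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $\ba\in\cH$ has degree $0$, so that $\sum n_aa=0$. By duality, it is enough to show that any function $f\colon A_m\setminus\{0\}\to\Q/\Z$ that kills $\bar\alpha$ for all $\alpha\in\mathfrak{A}$ also kills $\ba$. Write $f_k=f(k/m)$. Every non-zero element of $A_m$ is a sum of $n$ non-zero elements, so $f_k+f_l$ depends only on $k+l$ modulo $m$, provided that $m\nmid k+l$. Hence $f_{k+1}-f_k=f_{l+1}-f_l$ for $1\leq k,l\leq m-2$ with $k+l\neq m-1$. A complete graph on $m-2\geq3$ vertices stays connected when a matching is removed, so all these differences have one value $h$. The equality $f_{m-1}+f_3=2f_1$ gives $mh=0$. Thus $f_k=f_1+(k-1)h$ kills $\ba$.

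The group $U$ acts faithfully on $\mathfrak{A}$, so Theorem~\ref{thm: action} and \eqref{eq: theta} give $L_\Sigma=K(Q(\lambda):\lambda\in\Lambda)$. Choose $\alpha$ with $a_0=2/m$ and $a_j=1/m$, and let $\alpha'$ be obtained by exchanging these two entries. The difference of $\alpha$ and $\alpha'$ in $\Z[\Sigma]$ lies in $\Lambda$, and $Q$ takes the value $c_j^{1/m}/c_0^{1/m}$ on it. By \eqref{eq: Q}, the field $L_\Sigma$ is generated over $K$ by these radicals and the numbers $\tG(\bar\lambda)$. We conclude by the first claim, since $\tG([2/m]+[-2/m])=(\zeta_m-\zeta_m^{-1})^{-1}\in K$.
\end{proof}

From now on all $c_j=1$, so that $L_\Sigma=L_m$.

\begin{lemma}\label{lemma: abelian part}
We have $L_m\cap\Qab=\Q(\zeta_{2m})$.
\end{lemma}
\begin{proof}
Let $L'=L_m\cap\Qab$. It contains $\zeta_{2m}$, by \eqref{eq: standard values} with $a=1/m$. The variety $X$ has good reduction outside $m$, so by choosing $\ell\mid m$ we see that $L_m$ is unramified outside $m$. For $\tau\in\Gal(\Qbar/K)$, the matrix $M_\tau$ is diagonal and $M_\tau^2\in\cD$ by Proposition~\ref{prop: abelian}. Thus $L'$ is a subfield of $\Q(\mu_{m^\infty})$ with $\Gal(L'/K)$ killed by $2$. This forces $L'=\Q(\zeta_{2m})$ unless $m\equiv2\pmod4$, in which case we must still exclude $\zeta_8\in L_m$.

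Let $m\equiv2\pmod4$. For $a\in A_m$ of even order with $a\neq\frac12$, we have $[a]\equiv[2a]-[a+\frac12]+[\frac12]$ modulo $\mathcal{S}$, and $2a$ and $a+\frac12$ lie in $A_{m/2}$. Elements of $\cH_{m/2}$ have even degree, because $\deg\ba=2\sum n_a\fr a$ and $m/2$ is odd. Hence $\Hev_m=\cH_{m/2}+\mathcal{S}$, and \eqref{eq: standard values} gives $L_m=L_{m/2}(i,q^{q/m}:q\mid m)$. Each $q^{q/2}$ lies in $K(i)$, so $L_m$ has odd degree over $L_{m/2}(i)$. The field $L_{m/2}$ is unramified at $2$; for $m=6$ it is $\Q(\zeta_3)$. The ramification index of $2$ in $L_m$ is therefore not divisible by $4$, and $\zeta_8\notin L_m$.
\end{proof}

\subsection{Counting the components}
Consider the homomorphism
\[
z\colon\cH\to\prod_{q\mid m}\prod_{u\in U}\Q/\Z,\qquad z(\ba)=\big(r_q(\sigma_u\ba)-r_q(\ba)\big)_{q,u}.
\]
It kills $[\frac12]$ (for even $m$) and every $[a]+[-a]$. By Theorem~\ref{thm: main}, Proposition~\ref{prop: abelian} and Lemma~\ref{lemma: field},
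\begin{equation}\label{eq: index}
[L_m:L_m\cap\Qab]=[\cD:T]=[\Lambda:\Lab]=|z(\cH)|.
\end{equation}
To compute this number we take two steps in Anderson's double complex \cite{And99}. The elements $\ba_{qq'}$ constructed below are versions of those in \cite{Das,And02}.

\begin{proposition}\label{prop: count}
The group $z(\cH)$ has order $\displaystyle2^{\nu(\nu-1)/2}\prod_{q\mid m}\frac{m/q}{\gcd(2,m/q)}$.
\end{proposition}
\begin{proof}
Put $\xi(0)=1$ and $\xi(a)=1-e(a)=2\sin(\pi\fr a)\,e(B(a)/2)$ for $a\neq0$. Then $\xi(\partial_q[a])$ equals $1$ for $a\neq0$ and equals $q$ for $a=0$. Given $\ba\in\cH$, choose $\bb_q$ as in \eqref{eq: bq} and set $\xi_q=\xi(\bb_q)\in\Q(\zeta_{m/q})^\times$. Applying $1+\sigma_{-1}$ to \eqref{eq: bq} and using Lemma~\ref{lemma: basis}(2), we find an alternating matrix $(\mathbf{x}_{qq'})$ with $(1+\sigma_{-1})\bb_q=\sum_{q'}\partial_{q'}\mathbf{x}_{qq'}$. If $k_{qq'}$ is the coefficient of $[0]$ in $\mathbf{x}_{qq'}$, then
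\[
|\xi_q|^2=\prod_{q'\mid m}(q')^{k_{qq'}}\in\Q.
\]
In particular, all conjugates of $\xi_q$ have the same absolute value. Lemma~\ref{lemma: rq} and \eqref{eq: bq} give $2r_q(\sigma_u\ba)=-B(\sigma_u\bb_q)$, and therefore
\[
e\big(r_q(\sigma_u\ba)-r_q(\ba)\big)=\xi_q/\sigma_u(\xi_q).
\]
So $z(\cH)$ is isomorphic to the group $\Xi$ of all tuples $(\xi_q\bmod\Q^\times)_q$ obtained in this way. The rule $(\xi_q)_q\mapsto(\ord_{q'}|\xi_q|^2)_{q,q'}$ defines a homomorphism from $\Xi$ to the alternating matrices over $\mathbb{F}_2$. We compute its kernel and its image.

In the kernel each $|\xi_q|$ is rational, so $\xi_q$ is a rational multiple of the root of unity $e(B(\bb_q)/2)$, which then lies in $\Q(\zeta_{m/q})$. Conversely, for $\ba=\partial_q[a]$ with $0\neq a\in A_{m/q}$ we can take $\bb_q=[a]-[-a]$ and the other $\bb_{q'}$ zero, and then $\xi_q=-e(a)$. The kernel is thus the product over $q$ of the groups of roots of unity of $\Q(\zeta_{m/q})$ modulo $\pm1$. These groups have order $(m/q)/\gcd(2,m/q)$.

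Since $|\xi_q|^2$ and $\xi_q^2$ generate the same fractional ideal, $k_{qq'}$ is even if $q'$ is unramified in $K$. So the image consists of alternating matrices supported on the $\nu$ ramified primes. Let $q\neq q'$ be ramified. Put $\mathbf{x}=[0]$ if both are odd, and $\mathbf{x}=[0]+[\frac12]$ otherwise, in which case $4\mid m$. Then $\mathbf{x}\in\Z[A_{m/qq'}]$. The elements $\partial_q\mathbf{x}$ and $\partial_{q'}\mathbf{x}$ are $\sigma_{-1}$-invariant and involve neither $[0]$ nor $[\frac12]$. We can therefore write
\[
\partial_{q'}\mathbf{x}=(1+\sigma_{-1})\bb_q,\qquad-\partial_q\mathbf{x}=(1+\sigma_{-1})\bb_{q'}
\]
with $\bb_q\in\Z[A_{m/q}]$ and $\bb_{q'}\in\Z[A_{m/q'}]$. The sum $\partial_q\bb_q+\partial_{q'}\bb_{q'}$ is killed by $1+\sigma_{-1}$, so it equals $(1-\sigma_{-1})\ba_{qq'}$ for some $\ba_{qq'}\in\Z[A_m\setminus\{0\}]$. By Lemma~\ref{lemma: Hodge} we have $\ba_{qq'}\in\cH$, and its matrix is non-zero exactly in positions $(q,q')$ and $(q',q)$. Hence the image has order $2^{\nu(\nu-1)/2}$.
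\end{proof}

\ComponentTheorem
\begin{proof}
By Theorem~\ref{thm: action} and Lemma~\ref{lemma: field}, the number of components is $[L_m:\Q]$. Combine Lemma~\ref{lemma: abelian part}, Equation \eqref{eq: index} and Proposition~\ref{prop: count}. The last assertion is part of Lemma~\ref{lemma: field}.
\end{proof}

\begin{remark}
After adding $[\frac12]$ if necessary, each $\ba_{qq'}$ has even degree. The proof then shows that $L_m$ is generated by $\zeta_{2m}$, the radicals $q^{q/m}$ for $q\mid m$, and the $\nu(\nu-1)/2$ numbers $\tG(\ba_{qq'})$ with $q<q'$.
\end{remark}

\section{Examples}

\subsection{Hyperelliptic curves}\label{sec: hyperelliptic}
Let $d\geq3$ be odd or even, let $c$ be a non-zero integer, and put $m=\operatorname{lcm}(2,d)$. The curve $y^2=x^d+c$ is the quotient of $x_0^m-x_1^m+cx_2^m=0$ by $\mu_{m/d}\times\mu_{m/2}$, via $x=(x_0/x_2)^{m/d}$ and $y=(x_1/x_2)^{m/2}$. Its first cohomology is therefore $V_\Sigma$ for
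\[
\Sigma=\{(a,\tfrac12,\tfrac12-a):a\in A_d,\ 2a\neq0\}.
\]
Index these characters by $a$. The Sato-Tate group of the Jacobian is given by Theorem~\ref{thm: main}, with $R_q(a)=r_q(a)+r_q(\frac12-a)-\ord_q(c)\fr{\frac12-a}$ and
\[
F_pv_a=-i\,\chi\Big((-1)^{\frac{p-1}2}\big(\tfrac{p-1}2\big)!\;k!\;l!\;c^{-l}\Big)\prod_{q\mid N}e\big(t_q(R_q(pa)-R_q(a))\big)\cdot v_{pa},
\]
where $k=\lfloor p\fr a\rfloor$ and $l=\lfloor p\fr{\frac12-a}\rfloor$. Taking $c=1$ gives $\ST(J_d)$ for every $d$.

\subsection{The case \texorpdfstring{$m=15$}{m=15}}
The element $\ba=[\frac1{15}]+[\frac25]+[\frac23]+[\frac{13}{15}]$ lies in $\cH_{15}$. From \eqref{eq: rq} we find $r_3(\ba)=\frac1{10}$, $r_5(\ba)=\frac1{12}$ and $r_5(\sigma_{-2}\ba)=\frac1{12}$. Proposition~\ref{prop: gamma} reads
\[
\Gamma(\tfrac1{15})\Gamma(\tfrac25)\Gamma(\tfrac23)\Gamma(\tfrac{13}{15})=\frac{3^{1/10}\,5^{1/12}\,\pi^2}{\sqrt{\sin\frac\pi{15}\sin\frac{2\pi}5\sin\frac{2\pi}3\sin\frac{13\pi}{15}}}.
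\]
Take the Fermat curve of degree $15$ and $\Sigma=\{(a,a,-2a):a\neq0\}$, the model used in \cite{GGL2} to compute $\ST(J_{15})$. Let $\lambda\in\Lambda$ be the sum of the four characters whose first entries occur in $\ba$. Then $R_5(\lambda)=\frac14$, so $\lambda$ takes the value $-1$ on $D_{5,-1}$. Thus $D_{5,-1}$ represents the unique non-trivial component of diagonal matrices found in \cite[\S 4]{GGL2}. For the whole Fermat curve of degree $15$, Theorem~\ref{thm: components} gives $8\cdot2\cdot5\cdot3=240$ components.

\end{document}
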